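\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\Col}{Col}
\newcommand{\pow}{\wp}
\newcommand{\uhr}{\upharpoonright}

\begin{document}

\begin{center}\Large\bfseries
Shelah's Bound and the Failure of Silver's Theorem in\\
Zermelo-Fraenkel Set Theory with Dependent Choice
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\bfseries Abstract\end{center}
\begin{quote}\small
We study which classical theorems on singular cardinals survive in Shelah's theory
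$ZF+DC+AX_4$, where $AX_4$ says that every $[\lambda]^{\aleph_0}$ is well-orderable.
Fernengel and Koepke showed that surjective sizes of power sets are almost arbitrary in
this theory. We prove that Shelah's bound $\pp(\aleph_\omega)<\aleph_{\omega_4}$
nevertheless holds in it. If the $\aleph_n$ are regular and $\aleph_\omega$ is a strong
limit, then also $\cf(\aleph_\omega^{\aleph_0})<\aleph_{\omega_4}$, and $DC_{\omega_1}$
yields the full bound $\aleph_\omega^{\aleph_0}<\aleph_{\omega_4}$. At uncountable
cofinalities we obtain an Easton-like theorem instead. In particular, relative to a
supercompact cardinal, the $GCH$ can hold below $\aleph_{\omega_1}$ while
$\aleph_{\omega_1}^{\aleph_1}$ is an arbitrarily large aleph.
\end{quote}

\paragraph{Introduction.}
The \textbf{Singular Cardinals Problem} asks which values $2^\lambda$ can take for singular
$\lambda$. For regular cardinals, William Easton showed in 1970 that monotonicity and
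K\"onig's inequality are the only laws (\cite{Ea}). Three theorems of $ZFC$ rule out such an
answer at singular cardinals. Jack Silver proved that the \textbf{Generalized Continuum
Hypothesis (GCH)} cannot fail for the first time at $\aleph_{\omega_1}$ (\cite{Si}). Fred
Galvin and Andr\'as Hajnal bounded $2^{\aleph_{\omega_1}}$ when $\aleph_{\omega_1}$ is a
strong limit (\cite{GH}). Countable cofinality took much longer. Here Saharon Shelah proved
the inequality
\[\pp(\aleph_\omega)<\aleph_{\omega_4}\]
for his \textbf{pseudopower} function, and deduced that
$2^{\aleph_\omega}<\aleph_{\omega_4}$ if $\aleph_\omega$ is a strong limit (\cite{Sh1}).

These theorems depend on the Axiom of Choice. Arthur Apter and Peter Koepke built models of
$ZF$ with well-ordered families of subsets of $\aleph_\omega$ or $\aleph_{\omega_1}$ that are
longer than the theorems of Shelah and Silver permit (\cite{AK}). Moti Gitik and Peter Koepke
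obtained surjections from $\pow(\aleph_\omega)$ onto arbitrarily large cardinals, without
using large cardinals (\cite{GK}).

Shelah proposed to work with the \textbf{Axiom of Dependent Choice (DC)} together with
\[(AX_4)\qquad [\lambda]^{\aleph_0}\text{ is well-orderable for all cardinals }\lambda .\]
He recovered the pcf theorem and the existence of covering numbers in this theory
(\cite{Sh3}, \cite{Sh5}), and asked whether it bounds the surjective size of $\pow(\lambda)$
for singular $\lambda$. Anne Fernengel and Peter Koepke showed that it does not (\cite{FK}).
Their models, however, have the same cardinals and the same countable sequences as a model of
$GCH$. Thus it remained open whether the classical theorems hold for those quantities that
are \emph{alephs} in Shelah's theory: pseudopowers, the cardinals $\lambda^{\aleph_0}$, and
the lengths of well-ordered families of subsets of $\lambda$. The arithmetic of the sets
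$\lambda^\kappa$ for small $\kappa$ is named in \cite{FK} as a topic for further study.

In this paper we find that the answer depends on the cofinality, in the opposite way from
what the history suggests.
\begin{itemize}
\item $ZF+DC+AX_4$ proves $\pp(\aleph_\omega)<\aleph_{\omega_4}$ (Theorem A).
\item Suppose that the $\aleph_n$ are regular and $\aleph_\omega$ is a strong limit. Then the
same theory proves $\cf(\aleph_\omega^{\aleph_0})<\aleph_{\omega_4}$. With $DC_{\omega_1}$ it
proves $\aleph_\omega^{\aleph_0}<\aleph_{\omega_4}$, so that $\aleph_{\omega_4}$ does not
inject into $\pow(\aleph_\omega)$ (Theorem B).
\item Relative to a supercompact cardinal, the theorems of Silver and of Galvin and Hajnal
can fail in $ZF+DC+AX_4$. The powers of the strong limit cardinals of uncountable cofinality
can even be prescribed simultaneously (Theorem C).
\end{itemize}

For the positive results it is not enough to quote Shelah's theorem in an inner model of
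$ZFC$. The $\aleph_n$ with $n\geq3$ may be inaccessible in every such model. Then
$\aleph_\omega$ is a fixed point of the aleph function there, and $ZFC$ gives no bound. We use
a relativized version of $HOD$, and show that it reflects enough of the true cardinal
structure because it can define the true club filters. The closest earlier results known to
us are the choiceless pcf theorems of \cite{Sh3} and \cite{Sh5}, and Shelah's bounds on the
number of regular cardinals below pseudopowers for countably complete filters, proved from
other fragments of choice (\cite{Sh4}).

Chapter 1 collects notation and the results of $ZFC$ that we quote, and Chapter 2 states the
theorems. In Chapter 3 we introduce the inner model, and in Chapter 4 we prove Theorem A.
Chapter 5 contains a covering lemma, from which Theorem B is derived in Chapter 6. Theorem C
is proved in Chapter 7. Chapter 8 describes what remains open.

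\section{Basics.}

A \emph{cardinal} is always an aleph, and we write $|x|$ only for well-orderable $x$. As in
\cite{FK}, $\theta(\kappa)$ is the least nonzero ordinal onto which $\pow(\kappa)$ cannot be
mapped, and the $GCH$ \emph{holds at} $\kappa$ if $\theta(\kappa)=\kappa^{++}$. A limit
cardinal $\lambda$ is a \emph{strong limit} if it does not inject into $\pow(\nu)$ for any
$\nu<\lambda$. Under $AX_4$, the set $\lambda^\omega$ of all $\omega$-sequences in $\lambda$ is
well-orderable, and $\lambda^{\aleph_0}$ denotes its cardinality. For singular $\lambda$ of
cofinality $\omega$, let
\[\pp(\lambda):=\sup\ \cf\big(\textstyle\prod a/D\big),\]
where $a$ ranges over the countable cofinal subsets of $\lambda$ consisting of uncountable
regular cardinals, and $D$ over the ultrafilters on $a$ containing no bounded set.

$DC_{\omega_1}$ is the principle of dependent choices of length $\omega_1$. It implies that
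successor cardinals above $\aleph_1$ have cofinality greater than $\omega_1$. By comparing
order types, one gets the following in $ZF$:
\begin{itemize}
\item[(U)] If $(X_i\mid i<\kappa)$ are subsets of one well-ordered set, each of size less than
the infinite cardinal $\mu$, then $|\bigcup_i X_i|\leq\kappa\cdot\mu$.
\end{itemize}

The following theorems of $ZFC$ are due to Shelah. We apply them only inside inner models of
$ZFC$. A set $a$ of regular cardinals is \emph{progressive} if $|a|<\min a$. A \emph{scale}
modulo an ideal $J$ is a $<_J$-increasing cofinal sequence of regular length. For (P1) and
(P3)--(P6) see \cite{AM}.
\begin{itemize}
\item[(P1)] For progressive $a$, $\max\pcf(a)$ exists and is the least size of a pointwise
cofinal subset of $\prod a$. There are sets $b_\tau\subseteq a$ for $\tau\in\pcf(a)$, finitely
many of which cover $a$, such that $\max\pcf(b_\tau)=\tau$ and $\prod b_\tau$ has a scale of
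length $\tau$ modulo the ideal generated by the $b_{\tau'}$, $\tau'<\tau$. Hence for every
proper ideal $J$ on $a$ there is $b\notin J$ such that $\prod b$ has a scale modulo $J$.
\item[(P2)] Let $a$ be a set of at most $\rho$ regular cardinals in $(\rho,\lambda)$, and let
$\sigma$ be regular with $\lambda<\sigma\leq\max\pcf(a)$. Then $\sigma\in\pcf(b)$ for some set
$b$ of at most $\rho$ regular cardinals in $(\rho,\lambda)$ (\cite[Theorem 2.1]{BM}).
\item[(P3)] If $a$ and $b\subseteq\pcf(a)$ are progressive, then $\pcf(b)\subseteq\pcf(a)$, and
every $\tau\in\pcf(b)$ lies in $\pcf(b_0)$ for some $b_0\subseteq b$ with $|b_0|\leq|a|$.
\item[(P4)] If $\mu$ is singular of uncountable cofinality, there is a club $C\subseteq\mu$ of
order type $\cf\mu$ with $\max\pcf\{\nu^+\mid\nu\in C\}=\mu^+$.
\item[(P5)] There are clubs $C_\xi\subseteq\xi$ of order type $\omega_1$, for $\xi<\omega_3$
with $\cf\xi=\omega_1$, such that every club in $\omega_3$ contains some $C_\xi$.
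\item[(P6)] Let $J$ be a proper ideal on an infinite set $X$, and let
$(f_\gamma\mid\gamma<\tau)$ be $<_J$-increasing, where $\tau>|X|^{+3}$ is regular. Suppose that
every $\delta<\tau$ of cofinality $|X|^{+3}$ has a club $E$ such that the pointwise supremum of
$\{f_\gamma\mid\gamma\in E\}$ is $<_J$ some $f_{\gamma'}$. Then the sequence has an
\emph{exact upper bound}: a $<_J$-upper bound $g$, with limit ordinals as values, such that
every $h<_Jg$ is $<_J$ some $f_\gamma$ (\cite[Theorem 2.15 and Lemma 2.19]{AM}).
\item[(P7)] Let $\aleph_0<\rho<\pi$ be cardinals such that $\max\pcf(a)\leq\pi$ for every set
$a$ of at most $\rho$ regular cardinals in $(\rho,\pi]$. Then there is
$\mathcal P\subseteq[\pi]^{\leq\rho}$ with $|\mathcal P|\leq\pi$ such that every set in
$[\pi]^{\leq\rho}$ is covered by countably many members of $\mathcal P$
(\cite[II.5.4]{Sh1}; for this form see \cite{Ei}).
\item[(P8)] \emph{(Revised GCH)} If $\lambda$ is a singular strong limit and
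$\kappa\geq\lambda$, there are $\rho<\lambda$ and $\mathcal P\subseteq[\kappa]^{<\lambda}$ with
$|\mathcal P|=\kappa$ such that every set in $[\kappa]^{<\lambda}$ is a union of fewer than
$\rho$ members of $\mathcal P$ (\cite{Sh2}).
\end{itemize}

\section{The Theorems.}

\begin{THMA}[$ZF+DC+AX_4$]
Let $\aleph_\delta$ be singular of cofinality $\omega$. Then
$\pp(\aleph_\delta)<\aleph_{(|\delta|^{\aleph_0})^+}$. If $\delta<\omega_1$, then also
$\pp(\aleph_\delta)<\aleph_{\omega_4}$.
\end{THMA}

\begin{THMB}[$ZF+DC+AX_4$]
Assume that every $\aleph_n$ is regular and that $\aleph_\omega$ is a strong limit. Then every
well-orderable subset of $\pow(\aleph_\omega)$ has size at most $\aleph_\omega^{\aleph_0}$,
and the following hold:
\begin{itemize}
\item[(a)] $\cf(\aleph_\omega^{\aleph_0})\leq\pp(\aleph_\omega)\leq\aleph_\omega^{\aleph_0}$.
In particular, if $\aleph_\omega^{\aleph_0}$ is regular, then it equals $\pp(\aleph_\omega)$
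and is less than $\aleph_{\omega_4}$.
\item[(b)] If $DC_{\omega_1}$ holds, then
$\aleph_\omega^{\aleph_0}\leq\pp(\aleph_\omega)^{+5}<\aleph_{\omega_4}$.
\end{itemize}
\end{THMB}

Both proofs use $AX_4$ only at the singular cardinal in question. Theorem A allows successor
cardinals to be singular. Theorem B makes no assumption on the values $\theta(\aleph_n)$.

\begin{THMC}
Let $W\vDash ZFC+CH$ and $\varepsilon\in\{0,1\}$. In $W$, let $C$ be a closed set of strong
limit cardinals whose non-limit points are inaccessible, and whose maximum $\Omega$ is a limit
point of cofinality greater than $\omega_\varepsilon$. Let $F$ be a function on the limit
points of $C$ such that $F(\Omega)=2^\Omega$, and for $\kappa<\Omega$:
\begin{itemize}
\item $F(\kappa)$ is regular and $\kappa<F(\kappa)\leq2^\kappa$,
\item $F(\kappa)=\kappa^+$ if $\cf\kappa\leq\omega_\varepsilon$.
\end{itemize}
Then there is a symmetric extension $N\vDash ZF+DC_{\omega_\varepsilon}+AX_4$ of $W$ without
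new $\omega_1$-sequences of ordinals, with the following properties:
\begin{itemize}
\item[(a)] The infinite cardinals of $N$ are $\omega$, $\omega_1$, $\omega_2$, the members of
$C$, and the $W$-cardinals that lie in an interval $(\kappa,F(\kappa)]$ or above $\Omega$.
Those that are regular in $W$ remain regular.
\item[(b)] For every limit point $\kappa$ of $C$, in $N$ the cardinal $F(\kappa)$ injects into
$\pow(\kappa)$ and $\theta(\kappa)=F(\kappa)^+$. If $\cf\kappa\leq\omega_1$, then
$\kappa^{\cf\kappa}=F(\kappa)$.
\item[(c)] The $GCH$ holds in $N$ at all infinite cardinals below $\Omega$ outside the
intervals $[\kappa,F(\kappa))$.
\end{itemize}
\end{THMC}

\section{The inner model.}

Throughout Chapters 3--6 we work in a universe $V\vDash ZF+DC$, and $\lambda$ is a singular
cardinal of cofinality $\omega$ such that $\lambda^\omega$ is well-orderable. Let
$\Lambda:=\lambda^{\aleph_0}$, and fix a bijection $A:\Lambda\to\lambda^\omega$.

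Let $H$ be the class of sets that are hereditarily definable from ordinals and $A$. For a set
of ordinals $p$, define $H_p$ in the same way with $p$ as a further parameter. These are
models of $ZFC$ with $A\in H\subseteq H_p$ and $p\in H_p$. The word ``least'', applied to
elements of $H$, refers to the canonical well-ordering of $H$. A subset of an element of $H$
that is definable in $V$ from elements of $H$ belongs to $H$.

Via $A$, every $\omega$-sequence in $\Lambda$ is coded by one in $\lambda$. Hence
\[Y^\omega\subseteq H\quad\text{whenever } Y\in H \text{ and } |Y|^H\leq\Lambda.\tag{$\ast$}\]
In particular, $\omega_1^H=\omega_1$, and
$H\vDash\lambda<\lambda^{\aleph_0}=\Lambda^{\aleph_0}=\Lambda$.

\emph{From now on, $\pcf$ is computed in $H$. The notions $\cf$, $|\cdot|$, $\kappa^+$ and
$\aleph_\xi$ refer to $V$ unless we say otherwise.}

The proof of the first lemma adapts the interval argument of Ketonen \cite{Ke}. The use of
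club filters that are amenable to $HOD$ goes back to Woodin; see \cite{Go}.

\begin{lem}\label{cof}
If $\beta\leq\Lambda$ is an infinite regular cardinal of $H$, then $\cf\beta=|\beta|$.
\end{lem}

\begin{proof}
We may assume $\beta>\omega$, so $\cf\beta>\omega$ by $(\ast)$. Let
$E:=\{\gamma<\beta\mid\cf\gamma=\omega\}$, and choose in $H$ cofinal sets
$c_\gamma\subseteq\gamma$ of order type $\omega$ for $\gamma\in E$. Let
\[T(\eta,\eta'):=\{\gamma\in E\mid c_\gamma\cap[\eta,\eta')\neq\emptyset\}.\]
We claim that for every $\eta<\beta$ there is $\eta'<\beta$ such that $T(\eta,\eta')$ meets
every club of $\beta$ in $V$. Otherwise, $DC$ gives ordinals $\eta<\eta_0<\eta_1<\dots$ and
clubs $C_k$ disjoint from $T(\eta,\eta_k)$, with $\eta_{k+1}\in C_0\cap\dots\cap C_k$. Then
$\gamma:=\sup_k\eta_k$ lies in every $C_k$, although $c_\gamma$ meets some $[\eta,\eta_k)$.

The map sending $\eta$ to the least such $\eta'$ is in $H$. As $\beta$ is regular in $H$,
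iterating it gives $\beta$ many pairwise disjoint intervals $[\eta,\eta')$ of this kind. Take
a club $C\subseteq\beta$ of order type $\cf\beta$. Each of the intervals meets
$\bigcup\{c_\gamma\mid\gamma\in C\cap E\}$, a set of size $\cf\beta$. Thus
$|\beta|\leq\cf\beta$.
\end{proof}

For cardinals $\mu$ closed under countable powers, compare the next statement with
\cite[\S2C]{Sh5}.

\begin{cor}\label{succ}
If $\mu<\Lambda$ is a singular cardinal, then $\mu^+=(\mu^+)^H$, and $\mu^+$ is regular.
\end{cor}

\begin{proof}
By Lemma \ref{cof}, the cardinality of $(\mu^+)^H$ is regular, so it is not $\mu$.
\end{proof}

\begin{lem}\label{transfer}
Let $b\subseteq\Lambda+1$ be a countable set of uncountable regular cardinals of $H$, and let
$b^\flat:=\{|\beta|\mid\beta\in b\}$. Then
\[\{|\tau|\mid\tau\in\pcf(b)\}
=\{\cf(\textstyle\prod b/D)\mid D\text{ an ultrafilter on }b\}
=\{|\tau|\mid\tau\in\pcf(b^\flat)\}.\]
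\end{lem}

\begin{proof}
By $(\ast)$, all subsets of $b$ and all elements of $\prod b$ are in $H$, and
$\max\pcf(b)\leq\Lambda$. Given $D$, let $\tau$ be least with $b_\tau\in D$. The scale on
$b_\tau$ from (P1) is increasing and cofinal modulo $D$, so
$\cf(\prod b/D)=\cf\tau=|\tau|$ by Lemma \ref{cof}. Every $\tau\in\pcf(b)$ arises in this way
from some $D\in H$. This proves the first equation.

By Lemma \ref{cof} and countable choice, there are increasing cofinal maps
$c_\beta:|\beta|\to\beta$ for $\beta\in b$. If $D^\flat$ is the image of $D$ on $b^\flat$, then
$f\mapsto(c_\beta(f(|\beta|))\mid\beta\in b)$ induces a cofinal embedding of
$\prod b^\flat/D^\flat$ into $\prod b/D$. Every ultrafilter on $b^\flat$ is such an image. So
the second equation follows from the first, applied to $b^\flat$.
\end{proof}

\section{$\boldsymbol{\pp(\aleph_\omega)<\aleph_{\omega_4}}$.}

We prove Theorem A for $\lambda=\aleph_\delta$. Let $R\in H$ be the set of uncountable regular
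cardinals below $\lambda$, and set
\[P:=\bigcup\{\pcf(a)\mid a\subseteq R\text{ countable}\},\qquad
\chi:=\sup\{|\tau|\mid\tau\in P\}\leq\Lambda.\]
By Lemma \ref{transfer}, $\pp(\lambda)\leq\chi$. For $\lambda=\aleph_\omega$ we have
$\pp(\lambda)=\chi=|\max\pcf(R)|$, since $R$ is infinite by Corollary \ref{succ} and its
bounded subsets are finite. It suffices to bound $\chi$.

\begin{lem}\label{holes}
For every regular cardinal $\sigma\in(\lambda,\chi)$ there is $\tau\in P$ with
$|\tau|=\sigma$.
\end{lem}

\begin{proof}
By (P2) in $H$, $\sigma\in\pcf(b)$ for a countable set $b\subseteq(\omega,\lambda)$ of regular
cardinals of $H$. We have $b^\flat\subseteq R$ by Lemma \ref{cof}, so Lemma \ref{transfer}
applies.
\end{proof}

Every $\tau\in P$ equals $\max\pcf(a)$ for some countable $a\subseteq R$. So there are at most
$|\delta|^{\aleph_0}$ regular cardinals in $(\lambda,\chi)$. By Corollary \ref{succ}, of any
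two consecutive cardinals in this interval one is regular. Hence $\chi=\aleph_\gamma$ with
$|\gamma|\leq|\delta|^{\aleph_0}$, which is the first assertion of Theorem A.

Now let $\delta<\omega_1$, so that $P=\pcf(R)$, and assume towards a contradiction that
$\chi\geq\aleph_{\omega_4}$. Let
\[E:=\{\aleph_\xi\mid\delta<\xi<\omega_4^H,\ \xi\text{ a limit ordinal}\}.\]
Then $E\in H$ has order type $\omega_4^H$, is closed below its supremum, and consists of
singular cardinals. By Corollary \ref{succ}, $H$ computes their successors correctly. For
$S\subseteq E$, write $S^+:=\{\mu^+\mid\mu\in S\}$.

Shelah's proof uses that these successors belong to $\pcf(R)$. We only know that for each
$\mu\in E$ there is a least $\tau_\mu\in\pcf(R)$ with $|\tau_\mu|=\mu^+$, and we cannot choose
cofinal maps $\mu^+\to\tau_\mu$ for uncountably many $\mu$. We therefore localize first, and
pass from $\tau_\mu$ to $\mu^+$ afterwards. Note that the map $\mu\mapsto\tau_\mu$ is in $H$.

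\begin{lem}\label{local}
Let $S\in H$ be a subset of $E$ of order type $\omega_1$. Then
$\max\pcf(S_0^+)>\sup S$ for some proper initial segment $S_0$ of $S$.
\end{lem}

\begin{proof}
The set $\{\tau_\mu\mid\mu\in S\}\subseteq\pcf(R)$ is progressive in $H$ and cofinal in the
singular cardinal $\sup S$. Let $\tau$ be the maximum of its $\pcf$. Then $|\tau|\geq\sup S$,
and the inequality is strict because $|\tau|$ is regular. By (P3),
$\tau\in\pcf\{\tau_\mu\mid\mu\in S_0\}$ for a proper initial segment $S_0$. This set is
countable, and $\{\tau_\mu\mid\mu\in S_0\}^\flat=S_0^+$. By Lemma \ref{transfer},
$\max\pcf(S_0^+)\geq|\tau|$.
\end{proof}

The rest is Shelah's club guessing argument, carried out in $H$. Take $(C_\xi)_\xi$ as in (P5).
Define an increasing continuous sequence $(\mu_i\mid i\leq\omega_3^H)$ in $E$ such that
$\mu_{i+1}$ exceeds all those cardinals
\[m(\xi,i):=\max\pcf\{\mu_j^+\mid j\in C_\xi\cap i\}\]
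that are less than $\sup E$. This is possible since $\cf^H(\sup E)=\omega_4^H$. Let
$\mu^\ast$ be the last term of the sequence. By (P4), there is a club
$D\subseteq\omega_3^H$ with $\max\pcf\{\mu_j^+\mid j\in D\}\leq(\mu^\ast)^+<\sup E$. Take
$\xi$ with $C_\xi\subseteq D$. Then $m(\xi,i)<\mu_{i+1}<\mu_\xi$ for all $i<\xi$. This
contradicts Lemma \ref{local} for $S=\{\mu_j\mid j\in C_\xi\}$, and Theorem A is proved.

\section{Covering.}

Throughout Chapters 5 and 6, $\lambda=\aleph_\omega$ is a strong limit and every $\aleph_n$ is
regular. Then $\lambda$ is a strong limit in every $H_p$, so
$H_p\vDash2^\lambda=\lambda^{\aleph_0}=\Lambda$. Every well-ordered family of subsets of
$\lambda$ lies in some $H_p$, which gives the first assertion of Theorem B.

Fix $m\geq4$ with $2^{\aleph_0}\leq\aleph_m$. By induction, starting at the cardinal
$2^{\aleph_0}$ and using (U), we get $\aleph_n^{\aleph_0}=\aleph_n$ for all $n\geq m$.

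Our aim is to cover small sets by small sets from $H$. Covering theorems for $HOD$ in $ZFC$,
under assumptions on cardinal arithmetic, can be found in \cite{BCHGP}. We shall use Shelah's
well-founded closure operation (\cite{Sh3}, \cite[\S0B]{Sh5}) in the following form.

\begin{lem}\label{core}
Let $\mathcal F$ be a nonempty family of infinite subsets of $\lambda$ that is closed under
finite intersections and definable from elements of $H$. Then there is $K\in H$ which includes
a member of $\mathcal F$, with $|K|\leq|u|^{\aleph_0}$ for all $u\in\mathcal F$.
\end{lem}

\begin{proof}
For $v\in[\lambda]^{\aleph_0}$, let $r(v)$ be the least subset of $\lambda$ differing from $v$
by a finite set. Let
\[\cl(u):=u\cup\bigcup\{r(v)\mid v\in[u]^{\aleph_0}\},\qquad
K:=\bigcap_{u\in\mathcal F}\cl(u).\]
Then $K\in H$, and $K$ has the required size. If $K$ includes no member of $\mathcal F$, then
$DC$ gives $u_0\supseteq u_1\supseteq\dots$ in $\mathcal F$ and
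$\alpha_k\in u_k\setminus\cl(u_{k+1})$. The set $v:=\{\alpha_k\mid k<\omega\}$ is infinite and
almost contained in each $u_{k+1}$. So $r(v)\subseteq\cl(u_{k+1})$ for all $k$. But $r(v)$
contains some $\alpha_k$. Contradiction.
\end{proof}

Fix $n>m$ and let $\sigma:=\aleph_n$. For the next two lemmas, call a set \emph{small} if its
size is at most $\aleph_{n-4}$.

\begin{lem}\label{dominate}
Let $b\in H$ be a set of regular cardinals of $H$ in the interval $(\sigma,\sigma^+)$, with
$|b|<\sigma$. Then for every small $X\subseteq b$ and every $g\in\prod X$, there is
$f\in H\cap\prod b$ with $g\leq f\uhr X$.
\end{lem}

\begin{proof}
Let $J_0\in H$ consist of those $B\subseteq b$ in $H$ for which the conclusion holds. By
countable choice and $(\ast)$, $J_0$ is a countably complete ideal in $H$ containing the finite
sets, and it generates a countably complete ideal $J$ in $V$. Assume towards a contradiction
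that $b\notin J_0$. By (P1), after shrinking $b$ we have in $H$ a scale
$(f_\gamma\mid\gamma<\tau)$ for $\prod b$ modulo $J_0$. By Lemma \ref{cof},
$\cf\tau\geq\sigma$, and $\cf x=\sigma$ for all $x\in b$. Let $\alpha:=\sup b<\sigma^+$.

We consider functions $h$ whose domain is a small subset of $b$, with $h(x)\leq x$. Call $h$
\emph{low} if for some $\gamma$ we have $h\leq f_\gamma$ on $\dom h$ modulo $J$. Call $h$
\emph{almost low} if every $h'$ with $\dom h'\subseteq\dom h$ and $h'<h$ pointwise is low. Both
properties pass to functions that are smaller modulo $J$. Since $J$ is countably complete and
$\cf\tau>\omega$, both can be checked separately on the pieces of a countable partition of the
domain. For the same reason, the pointwise supremum of countably many almost low functions
with the same domain is almost low.

A \emph{candidate} is a closed set $u$ with $b\cup\{0\}\subseteq u\subseteq\alpha+1$. Let
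$h^u(x):=\min(u\setminus h(x))$. We say that $u$ is \emph{adequate for} a small $X\subseteq b$
if $h^u$ is almost low for every almost low $h$ with domain $X$. Adequacy is preserved when $u$
is enlarged or $X$ is shrunk.

\medskip\noindent\textbf{A) Every small $X$ has an adequate candidate of size less than
$\sigma$.}

If $X\in J$, every candidate is adequate, so let $X\notin J$. Choose $p$ such that $H_p$
contains a bijection from $|X|$ onto $X$, a bijection from $\sigma$ onto $\alpha$, and a club
$D\subseteq\tau$ of order type $\cf\tau$. In $H_p$, we apply (P6) to
$(f_\gamma\uhr X\mid\gamma\in D)$. Note that $(|X|^{+3})^{H_p}<\sigma\leq\cf\tau$. If
$\delta<\tau$ has cofinality $|X|^{+3}$ in $H_p$, then $\cf^H\delta<\sigma$ by Lemma
\ref{cof}. So $\delta$ has a club $E\in H$ of size less than $\sigma$. The supremum of
$\{f_\gamma\mid\gamma\in E\}$ belongs to $H\cap\prod b$, and is therefore $<_J$ a member of the
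scale.

Thus the sequence has an exact upper bound $g^\ast$ in $H_p$. After changing it on a set in
$J$, we have $g^\ast(x)\leq x$ for all $x\in X$. Let
\[X_1:=\{x\in X\mid\cf^{H_p}g^\ast(x)=\sigma\},\qquad X_0:=X\setminus X_1.\]
For $x\in X_0$, the cofinality of $g^\ast(x)$ in $H_p$ is less than $\sigma$. So there is a
candidate $u\in H_p$ with $|u|<\sigma$ that contains $\rg g^\ast$ and is cofinal in
$g^\ast(x)$ for every $x\in X_0$. We show that $u$ is adequate for $X$ in $V$.

Let $h$ be almost low with domain $X$. On the set where $g^\ast<h$, the function $g^\ast$ is
low. Since $g^\ast$ bounds the scale, this set is in $J$. So $h\leq h^u\leq g^\ast$ modulo $J$.
\begin{itemize}
\item The function $g^\ast\uhr X_1$ is almost low. Indeed, choose in $H_p$ increasing cofinal
maps $c_x:\sigma\to g^\ast(x)$ for $x\in X_1$. As $\sigma$ is regular in $V$, every
$h'<g^\ast\uhr X_1$ is bounded by $(c_x(\zeta)\mid x\in X_1)$ for some $\zeta<\sigma$. This
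function is in $H_p$, so it is low by exactness. Hence $h^u\uhr X_1$ is almost low.
\item On $\{x\in X_0\mid h(x)\in u\}$ we have $h^u=h$.
\item On $X_2:=\{x\in X_0\mid h(x)\notin u\}$, let $h^-(x):=\max(u\cap h(x))<h(x)$. Then
$h^-<f_\gamma$ modulo $J$ for some $\gamma$. Since $h^u(x)$ is the next point of $u$ above
$h^-(x)$, we get $h^u\leq f_\gamma^u$ on $X_2$ modulo $J$. But $f_\gamma^u\uhr X_0$ is in $H_p$
and $<_Jg^\ast\uhr X_0$, so it is low.
\end{itemize}
Therefore $h^u$ is almost low.

\medskip\noindent\textbf{B) One candidate of size less than $\sigma$ is adequate for all small
$X$.}

Fix a bijection $e:\sigma\to\alpha+1$, and let $u_\zeta$ be the closure of
$b\cup\{0\}\cup e[\zeta]$. By A), for every small $X$ there is a least $\zeta(X)<\sigma$ such
that $u_{\zeta(X)}$ is adequate for $X$. For $Y\subseteq b$, let
\[\zeta^\ast(Y):=\sup\{\zeta(X)\mid X\subseteq Y\text{ small}\}.\]
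We show $\zeta^\ast(Y)<\sigma$ by induction on $|Y|$. If $Y$ is small, then
$\zeta^\ast(Y)=\zeta(Y)$. Otherwise, write $Y$ as an increasing union of sets $Y_i$, $i<|Y|$,
of smaller size. As $|Y|$ is regular, every small subset of $Y$ lies in some $Y_i$. So
$\zeta^\ast(Y)=\sup_i\zeta^\ast(Y_i)<\sigma$. The candidate $u_{\zeta^\ast(b)}$ is as desired.

\medskip\noindent\textbf{C) The contradiction.}

Let $\mathcal F$ be the family of candidates that are adequate for all small $X$. It is
definable from elements of $H$. It is closed under finite intersections: Let
$u,u'\in\mathcal F$, let $h$ be almost low, and apply the operations $(\cdot)^u$ and
$(\cdot)^{u'}$ to $h$ alternately $\omega$ times. The supremum is almost low and has values in
$u\cap u'$, so it bounds $h^{u\cap u'}$.

By B) and Lemma \ref{core}, there are $K\in H$ and $u\in\mathcal F$ with $u\subseteq K$ and
$|K|\leq\aleph_{n-1}^{\aleph_0}<\sigma$. The function $x\mapsto\sup(K\cap x)$ is in
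$H\cap\prod b$, so it is $<_J$ some $f_\gamma$. Then $f_\gamma^u(x)=x$ modulo $J$. Hence the
identity is almost low on every small $X$, that is, every $g\in\prod X$ is low. Such a $g$ is
bounded by a member of the scale outside some $B\in J_0$. On $B$ it is bounded by a function in
$H$, by the definition of $J_0$. Thus $b\in J_0$. Contradiction.
\end{proof}

The passage from domination to covering is the usual one from pcf theory.

\begin{lem}[Covering Lemma]\label{cover}
Let $n>m$. Every $X\subseteq\aleph_{n+1}$ with $|X|\leq\aleph_{n-4}$ is contained in some
$Y\in H$ with $|Y|<\aleph_n$.
\end{lem}

\begin{proof}
Take $\alpha<\aleph_{n+1}$ with $X\subseteq\alpha$. In $H$, fix increasing cofinal maps
$c_\beta:\cf^H\beta\to\beta$ for $0<\beta\leq\alpha$, where successor ordinals have cofinality
$1$. We define sets $Y_k\subseteq\alpha+1$ in $H$ of size less than $\sigma$, starting with
$Y_0:=\{\alpha\}$.

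For $\xi\in X\setminus Y_k$, let $\beta_k(\xi):=\min(Y_k\setminus\xi)$, and let $i(\xi)$ be
least with $c_{\beta_k(\xi)}(i(\xi))\geq\xi$. Let
$b:=\{\cf^H\beta\mid\beta\in Y_k\}\setminus(\sigma+1)$. The members of $b$ have cofinality
$\sigma>|X|$. So Lemma \ref{dominate} gives $f\in H\cap\prod b$ with $i(\xi)\leq f(x)$ whenever
$\cf^H\beta_k(\xi)=x\in b$. The remaining $i(\xi)$ are bounded by some $\zeta<\sigma$. Obtain
$Y_{k+1}$ from $Y_k$ by adding, for each nonzero $\beta\in Y_k$, all values $c_\beta(i)$ with
$i\leq\zeta$, and also $c_\beta(f(\cf^H\beta))$ if $\cf^H\beta\in b$.

Then $\min(Y_{k+1}\setminus\xi)<\min(Y_k\setminus\xi)$ for $\xi\in X\setminus Y_k$. So
$X\subseteq Y:=\bigcup_kY_k$. By $(\ast)$, the sequence of the $Y_k$ is in $H$, so $Y\in H$ and
$|Y|<\sigma$.
\end{proof}

\begin{cor}\label{narrow}
Let $j\geq m$. Every $X\subseteq\Lambda$ with $|X|\leq\aleph_j$ is contained in some $Y\in H$
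with $|Y|\leq\aleph_{j+3}$.
\end{cor}

\begin{proof}
If $X$ is bounded in $\lambda$, take a cover $Y\in H$ of minimal cardinality. If
$|Y|=\aleph_n$ with $n\geq j+4$, then $H$ contains an injection of $Y$ into $\aleph_{n+1}$, and
Lemma \ref{cover} gives a smaller cover. For arbitrary $X\subseteq\lambda$, take a countable
union and use $(\ast)$. For $X\subseteq\Lambda$, cover $\bigcup_{\xi\in X}\rg A(\xi)$ by such a
set $Y$, and take $A^{-1}[Y^\omega]$.
\end{proof}

\section{$\boldsymbol{\aleph_\omega^{\aleph_0}<\aleph_{\omega_4}}$.}

Recall that $\chi=\pp(\aleph_\omega)$ satisfies $\lambda<\chi\leq\Lambda$. By (P1) and
$(\ast)$, there is a pointwise cofinal set $\Gamma_0\subseteq\prod_{n\geq2}\aleph_n$ in $H$
with $|\Gamma_0|=\chi$.

\subsection{Slaloms.}

\begin{definition}
For $-1\leq d\leq4$, a \emph{profile of depth $d$} is a sequence $y=(y_n\mid n>m)$ with
$y_n\subseteq\aleph_{n+1}$ and $|y_n|\leq\aleph_{n-d}$. It \emph{captures} a set
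$s\subseteq\lambda$ if $s\cap\aleph_{n+1}\subseteq y_n$ for all but finitely many $n$. A
\emph{slalom} is a profile of depth $1$ that belongs to $H$. Let $\mathcal T\in H$ be the set
of all slaloms.
\end{definition}

We have $|\mathcal T|^H\leq\Lambda$. The profile $y^\ast:=(\aleph_{n+1}\mid n>m)$ has depth
$-1$ and captures every set. By Lemma \ref{cover} and $(\ast)$, \emph{every profile of depth
$4$ is contained, level by level, in a slalom.}

An \emph{enumeration} of a profile $y$ of depth $d\leq3$ is a sequence $e$ of injections
$e_n:y_n\to\aleph_{n-d}$. Enumerations exist by countable choice. For
$h\in\prod_{n\geq2}\aleph_n$, define a profile $y[e,h]$ of depth $d+1$ by
\[y[e,h]_n:=\{\xi\in y_n\mid e_n(\xi)<h(n-d)\}.\]
The regularity of the $\aleph_n$ gives:
\begin{itemize}
\item[$(\dagger)$] If $y$ captures $s$ and $|s|<\lambda$, then there is $h_0$ such that
$y[e,h]$ captures $s$ for all $h\geq h_0$.
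\end{itemize}

In $H$, fix injections $p^S_n:S_n\to\aleph_n$ for all $S\in\mathcal T$ and $n>m$. For
$w\in[\mathcal T]^{<\lambda}$ and $k<\omega$, let $Z(w,k)$ be the closure of $\aleph_k$ under
the maps $(p^S_n)^{-1}$ for $S\in w$ and $n>m$. Then $|Z(w,k)|<\lambda$, so
\[\Psi(w):=\bigcup_{k<\omega}Z(w,k)^\omega\]
is a subset of $\lambda^\omega$ of size at most $\lambda$.

\begin{lem}\label{decode}
Let $\rho<\lambda$ be regular and uncountable. Let $\mathcal S\in H$ be a set of slaloms such
that every $s\in H\cap[\lambda]^{<\rho}$ is captured by a member of $\mathcal S$. Then for
every $t\in\lambda^\omega$ there is a sequence $(S^i\mid i<\rho)\in H$ of members of
$\mathcal S$ such that $t\in\Psi(w)$ whenever $w$ contains $S^i$ for infinitely many $i$.
\end{lem}

\begin{proof}
Work in $H$. Let $X_0:=\rg t$. Given $X_i$, take $S^i\in\mathcal S$ and $k_i>m$ with
$X_i\cap\aleph_{n+1}\subseteq S^i_n$ for all $n\geq k_i$. Let
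$X_{i+1}:=X_i\cup\bigcup_np^{S^i}_n[X_i\cap S^i_n]$, and take unions at limits. Then
$|X_i|<\rho$ for all $i<\rho$. Pass to a subsequence of length $\rho$ on which $k_i$ has a
constant value $k$.

Suppose that $w$ contains $S^{i_0},S^{i_1},\dots$, where $i_0<i_1<\dots$ are in this
subsequence, and let $\xi_0\in X_0$. As long as $\xi_l\in X_{i_l}$ lies in an interval
$[\aleph_n,\aleph_{n+1})$ with $n\geq k$, set $\xi_{l+1}:=p_n^{S^{i_l}}(\xi_l)$. Then
$\xi_{l+1}<\xi_l$ and $\xi_{l+1}\in X_{i_{l+1}}$. So some $\xi_l$ is less than $\aleph_k$, and
hence $\xi_0\in Z(w,k)$.
\end{proof}

\subsection{$\boldsymbol{\cf\Lambda\leq\chi}$.}

Enumerate $\mathcal T$ in $H$ as $(T^\xi\mid\xi<\Lambda)$, possibly with repetitions. We claim
that for each $\xi<\Lambda$ there is a set in $H\cap[\lambda]^{<\lambda}$ which is captured by
no member of $\mathcal S:=\{T^\eta\mid\eta\leq\xi\}$.

Otherwise, (P8) in $H$ gives $\mathcal P\subseteq[\mathcal S]^{<\lambda}$ with
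$|\mathcal P|\leq|\xi|\cdot\lambda<\Lambda$ and a regular uncountable $\rho<\lambda$, such that
every set in $H\cap[\mathcal S]^{<\lambda}$ is a union of fewer than $\rho$ members of
$\mathcal P$. Then Lemma \ref{decode} gives
$\lambda^\omega=\bigcup_{w\in\mathcal P}\Psi(w)$. In $H$, the right-hand side has size at most
$|\mathcal P|^H\cdot\lambda<\Lambda$. This proves the claim. Let $s_\xi$ be the least such set.

Assume that $\cf\Lambda>\chi$. The profile $y^\ast$ captures all $s_\xi$. Suppose that $y$ has
depth $d\leq3$ and captures $s_\xi$ for unboundedly many $\xi<\Lambda$, and choose an
enumeration $e$. By $(\dagger)$ and $|\Gamma_0|<\cf\Lambda$, there is a single $h\in\Gamma_0$
such that $y[e,h]$ captures $s_\xi$ for unboundedly many $\xi$. After five steps we have such a
profile of depth $4$. It is contained in some $T^\eta$, which captures no $s_\xi$ with
$\xi\geq\eta$. This contradiction proves Theorem B(a).

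\subsection{$\boldsymbol{\Lambda\leq\chi^{+5}}$.}

We now assume $DC_{\omega_1}$. Following all $h\in\Gamma_0$ through the five steps above would
produce $\chi$ many slaloms capturing every countable set. But this requires choosing $\chi$
many enumerations. We construct a family that is independent of all such choices.

\subsubsection*{A) A counting lemma.}

Let $\rho:=\aleph_{m+4}$. In $H$, let $\pi$ be the supremum of all $\max\pcf(b)$, where $b$ is a
set of at most $\rho$ regular cardinals in $(\rho,\lambda)$. Then $\chi\leq\pi\leq\Lambda$.

\begin{lem}\label{pi}
We have $\pi\leq\chi^+$. There is $\mathcal P\subseteq[\pi]^{<\lambda}$ with
$|\mathcal P|\leq|\pi|$ such that every subset of $\pi$ of size at most $\aleph_1$ is covered
by countably many members of $\mathcal P$.
\end{lem}

\begin{proof}
Let $b$ be as above with $\tau:=\max\pcf(b)>\lambda$. Take $D\in H$ with
$H\vDash\tau=\cf(\prod b/D)$. As $\lambda$ is a strong limit in $H$, $D$ contains no set that
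is bounded in $\lambda$. For $n>m+4$, choose injections $e_n$ from
$\sup(b\cap\aleph_{n+1})$ into $\aleph_n$. For $h\in\Gamma_0$ and
$x\in b\cap[\aleph_n,\aleph_{n+1})$, let
\[k_h(x):=\sup\{\xi<x\mid e_n(\xi)<h(n)\}.\]
Then $k_h(x)<x$, since $\cf x=\aleph_n$ by Lemma \ref{cof}. Every function in $\prod b$ is
eventually bounded by some $k_h$. By Corollary \ref{narrow}, $\rg k_h$ is contained in a least
$Y\in H$ with $|Y|<\lambda$. So $k_h$ is eventually bounded by $x\mapsto\sup(Y\cap x)$, which
is in $H$ and eventually has values less than $x$. Hence $(\prod b/D)^H$ has a cofinal subset
of size at most $\chi$, and $|\tau|=\cf\tau\leq\chi$. Thus $\pi\leq\chi^+$.

In $H$, let $a$ be a set of at most $\rho$ regular cardinals in $(\rho,\pi]$. By (P2), and by
taking a union, $a\setminus\{\pi\}\subseteq\pcf(b)$ for a single set $b$ as above. By (P3),
$\max\pcf(a)\leq\pi$. Let $\mathcal P\in H$ be given by (P7). By Corollary \ref{narrow}, every
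subset of $\pi$ of size at most $\aleph_1$ is contained in a set of $H$-cardinality less than
$\rho$. So $\mathcal P$ is as desired.
\end{proof}

\begin{lem}[Counting Lemma]\label{count}
Let $u$ be well-orderable with $|u|<\chi^{+\omega}$. Let $\Phi$ assign to each
$w\in[u]^{<\lambda}$ a subset of size at most $\lambda$ of a fixed well-ordered set. Let $M(u)$
be the set of all $x$ for which there is a sequence $(a_\xi\mid\xi<\omega_1)$ in $u$ such that
$x\in\Phi(w)$ whenever $w\in[u]^{<\lambda}$ contains $a_\xi$ for uncountably many $\xi$. Then
$|M(u)|\leq|u|\cdot|\pi|$.
\end{lem}

\begin{proof}
We use induction on $|u|$. If $|u|\leq|\pi|$, we may assume $u\subseteq\pi$. Then
$M(u)\subseteq\bigcup_{w\in\mathcal P}\Phi(w\cap u)$ for the family $\mathcal P$ of Lemma
\ref{pi}, and (U) applies since $\lambda^+\leq\pi$. Otherwise, $\kappa:=|u|$ is a successor
cardinal, so $\cf\kappa>\omega_1$. Write $u$ as an increasing union of sets $u_i$, $i<\kappa$,
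of smaller size. Then $M(u)\subseteq\bigcup_iM(u_i)$ with $|M(u_i)|<\kappa$, and (U) applies
again.
\end{proof}

Let $\Gamma$ be the set of pointwise suprema of pointwise increasing $\omega_1$-sequences from
$\Gamma_0$. Apply Lemma \ref{count} with $u=\Gamma_0$, letting $\Phi(w)$ be the product of the
closures of the sets $\{h(n)\mid h\in w\}$. This gives $|\Gamma|\leq\chi^+$.

If $C=(C_n\mid n\geq2)$ is a sequence of clubs $C_n\subseteq\aleph_n$, then
\emph{$\Gamma\cap\prod_nC_n$ is cofinal in $\prod_{n\geq2}\aleph_n$.} To see this, start above
any given function and pick an increasing sequence $(h_\xi\mid\xi<\omega_1)$ in $\Gamma_0$
such that $C_n$ meets every interval $(h_\xi(n),h_{\xi+1}(n))$.

\subsubsection*{B) A smaller closure operation.}

Lemma \ref{core} is of no use for sets of size $\chi$, because $\chi^{\aleph_0}=\Lambda$.
Shelah suggests in \cite[\S0A]{Sh5} to use closure operations that only exclude descending
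sequences of length $\omega_1$. Corollary \ref{narrow} and Lemma \ref{count} provide a suitable
one.

Let $(w_i)_i\in H$ enumerate $H\cap[\mathcal T]^{<\lambda}$. For
$v\in[\mathcal T]^{\aleph_1}$, let $i(v)$ be the least $i$ such that $v\cap w_i$ is
uncountable. It exists by Corollary \ref{narrow}. For $u\subseteq\mathcal T$ and a nonempty
family $\mathcal F$ of subsets of $\mathcal T$, let
\[\cl_1(u):=u\cup\bigcup\{w_{i(v)}\mid v\in[u]^{\aleph_1}\},\qquad
K(\mathcal F):=\bigcap_{u\in\mathcal F}\cl_1(u).\]

\begin{lem}\label{core1}
If $|u|<\chi^{+\omega}$, then $|\cl_1(u)|\leq|u|\cdot\chi^+$. If every countable subfamily of
$\mathcal F$ has a $\subseteq$-lower bound in $\mathcal F$, then $K(\mathcal F)$ includes a
member of $\mathcal F$.
\end{lem}

\begin{proof}
For $w\in[u]^{<\lambda}$, let
$\Phi(w):=\{i\mid\forall j<i\ \ w_j\cap w\neq w_i\cap w\}$. This set injects into $\pow(w)$, so
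$|\Phi(w)|<\lambda$. Let $v\in[u]^{\aleph_1}$. If $w$ contains uncountably many elements of
$v\cap w_{i(v)}$, then $i(v)\in\Phi(w)$ by the minimality of $i(v)$. So all $i(v)$ lie in
$M(u)$, and the first assertion follows from Lemma \ref{count} and (U).

If the second assertion fails, then $DC_{\omega_1}$ gives a decreasing sequence
$(u_\xi\mid\xi<\omega_1)$ in $\mathcal F$ and slaloms
$S^\xi\in u_\xi\setminus\cl_1(u_{\xi+1})$. The $S^\xi$ are distinct. Let $v$ be the set of all
of them. Since $v\setminus u_{\xi+1}$ is countable, $i(v\cap u_{\xi+1})=i(v)$. So
$w_{i(v)}\subseteq\cl_1(u_{\xi+1})$ for all $\xi$. But $w_{i(v)}$ contains some $S^\xi$.
Contradiction.
\end{proof}

\subsubsection*{C) A definable family of slaloms.}

For $d=4,3,\dots,-1$, we assign to each profile $y$ of depth $d$ a set
$\mathcal G_d(y)\subseteq\mathcal T$ such that
\begin{itemize}
\item the function $\mathcal G_d$ is definable from elements of $H$,
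\item $|\mathcal G_d(y)|\leq\chi^{+(4-d)}$,
\item every countable set captured by $y$ is captured by a member of $\mathcal G_d(y)$.
\end{itemize}
Let $\mathcal G_4(y)$ consist of the least slalom containing $y$. For $d\leq3$, let
$\mathcal F_y$ be the family of all sets
\[u(e,C):=\bigcup\big\{\mathcal G_{d+1}(y[e,h])\ \big|\ h\in\Gamma\cap\textstyle\prod_nC_n\big\},\]
where $e$ is an enumeration of $y$ and $C$ is a sequence of clubs as above. Set
$\mathcal G_d(y):=K(\mathcal F_y)$.

Two injections from $y_n$ into $\aleph_{n-d}$ give the same preimage of $\zeta$ for club many
$\zeta<\aleph_{n-d}$. So for countably many pairs $(e^k,C^k)$ there are clubs
$C_n\subseteq\bigcap_kC^k_n$ such that $y[e^k,h]$ does not depend on $k$ for
$h\in\prod_nC_n$. Then $u(e^0,C)\subseteq u(e^k,C^k)$ for all $k$. By Lemma \ref{core1},
$\mathcal G_d(y)$ includes some $u(e,C)$.

By $(\dagger)$ and the cofinality of $\Gamma\cap\prod_nC_n$, every countable set captured by
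$y$ is captured by a member of $u(e,C)$. By (U), $|u(e,C)|\leq\chi^{+(4-d)}$, and Lemma
\ref{core1} gives the same bound for $\mathcal G_d(y)$. This completes the recursion.

Now $\mathcal S:=\mathcal G_{-1}(y^\ast)$ belongs to $H$, has size at most $\chi^{+5}$, and
every countable subset of $\lambda$ is captured by one of its members. Apply Lemma
\ref{decode} with $\rho=\omega_1$. It says that $M(\mathcal S)=\lambda^\omega$ for
$\Phi=\Psi$. By Lemma \ref{count}, $\Lambda\leq\chi^{+5}$. By Theorem A,
$\chi^{+5}<\aleph_{\omega_4}$. This finishes the proof of Theorem B.

\section{The symmetric extension.}

We prove Theorem C. The construction is a symmetric collapse as in \cite{AK}, with countable
supports (for $\varepsilon=0$). The point is that the excess powers can be collapsed at
countably many cardinals at a time, but need never be collapsed at all of them at once.

Work in $W$. Let $I:=\{\omega_2\}\cup(C\cap\Omega)$, and put $F(\kappa):=\kappa$ for those
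$\kappa\in I$ that are not limit points of $C$. For $\kappa\in I$, let $\kappa^\ast$ be the next
point of $C$. It is inaccessible, so $F(\kappa)<\kappa^\ast$. Let
\[\mathbb P:=\prod_{\kappa\in I}\Col(F(\kappa),{<}\kappa^\ast)\]
with full support, and let $G$ be generic. A \emph{support} is a function $s$ with
$\dom s\subseteq I$, $|\dom s|\leq\aleph_\varepsilon$ and $F(\kappa)\leq s(\kappa)<\kappa^\ast$.
Let $G_s$ be the induced generic filter on
$\mathbb P_s:=\prod_{\kappa\in\dom s}\Col(F(\kappa),{<}s(\kappa))$.

We use the automorphisms that apply, for each $\kappa\in I$, $\beta<\kappa^\ast$ and
$i<F(\kappa)$, a permutation of $\beta$ to the value $p(\kappa)(\beta,i)$. Those that act
trivially on $\mathbb P_s$ form a normal subgroup. These subgroups generate an
$\aleph_{\varepsilon+1}$-complete normal filter. Let $N$ be the symmetric extension.

The forcing is ${<}\omega_2$-closed. So there are no new $\omega_1$-sequences of ordinals, and
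$AX_4$ holds in $N$. A ${<}\mu$-closed forcing with a $\mu$-complete filter preserves
$DC_{<\mu}$ (\cite{Ka}), so $N\vDash DC_{\omega_\varepsilon}$. Each $G_s$ is in $N$. Two
conditions that are compatible on $\mathbb P_s$ can be made compatible by an automorphism
acting trivially on $\mathbb P_s$. Hence \emph{every set of ordinals in $N$ lies in some
$W[G_s]$.}

\medskip\noindent\textbf{(a)} The ordinals in $(F(\kappa),\kappa^\ast)$ are not cardinals in
$N$. The singular cardinals on the list are limits of regular ones on the list. So it suffices
to show that every listed $W$-regular $\nu>\omega_2$ is regular in each $W[G_s]$.

Split $\mathbb P_s$ at $\nu$. The coordinates with $F(\kappa)\geq\nu$ give a ${<}\nu$-closed
factor, and all other coordinates satisfy $\kappa^\ast\leq\nu$. Suppose that $\nu\in C$, or that
$\kappa_0:=\max(C\cap\nu)$ has cofinality greater than $\omega_\varepsilon$. Then the values of
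$s$ at the lower coordinates are bounded in the strong limit cardinal $\nu$, respectively
$\kappa_0$. So the lower factor has size less than $\nu$, and $\nu$ stays regular.

In the remaining case $\nu=\kappa_0^+$ with $\kappa_0$ singular. If $\nu$ were singular in
$W[G_s]$, its cofinality would be less than some non-limit point $\nu'<\kappa_0$ of $C$. This is
impossible, since $\mathbb P_s$ is the product of a ${<}\nu'$-closed forcing and a forcing of
size less than $\nu'$.

\medskip\noindent\textbf{(c)} For $\kappa\in I$, the part $\mathbb P_{<\kappa}$ of $\mathbb P$
below $\kappa$ has size at most $2^\kappa<\kappa^\ast$. So $\mathbb P_{\leq\kappa}$ has size
$\kappa^\ast$ and the $\kappa^\ast$-chain condition, while the rest is ${<}\kappa^\ast$-closed.
By Easton's Lemma, $\kappa^\ast$ is a cardinal in $W[G]$, and $2^{F(\kappa)}\leq\kappa^\ast$
there. Therefore
\[\theta^N(F(\kappa))\leq\kappa^{\ast\ast}=(F(\kappa)^{++})^N.\]
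The reverse inequality holds in $ZF$. The sets $\pow(\omega)$ and $\pow(\omega_1)$ are those of
$W$, and have sizes $\aleph_1$ and $\aleph_2$ in $N$.

\medskip\noindent\textbf{(b)} Let $\kappa$ be a limit point of $C$. An injection of $F(\kappa)$
into $\pow(\kappa)$ exists in $W$. If $\cf\kappa\leq\omega_1$, then the set
$\kappa^{\cf\kappa}$ is the same as in $W$, so its cardinality in $N$ is
$|(2^\kappa)^W|^N=F(\kappa)$.

Let $\kappa<\Omega$ and let $X\subseteq\kappa$ be in $W[G_s]$. We claim that
$X\in W[G_{<\kappa}]$. If $\cf\kappa>\omega_\varepsilon$, this is Easton's Lemma, because the
part of $\mathbb P_s$ below $\kappa$ has size less than $\kappa$. Otherwise, Easton's Lemma
shows that every proper initial segment of $X$ has a $\mathbb P_{<\kappa}$-name, and a
sequence of $\cf\kappa$ many such names lies in $W$ by closure. So $\pow(\kappa)^N$ has size less
than $\kappa^\ast$ in $W[G]$, and $\theta^N(\kappa)=\kappa^\ast=(F(\kappa)^+)^N$.

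Finally, there are only $2^\Omega$ pairs consisting of a support $s$ and a nice
$\mathbb P_s$-name for a subset of $\Omega$. Since $|\mathbb P|\leq2^\Omega$, the cardinal
$(2^\Omega)^+$ of $W$ is preserved in $W[G]$. So $\theta^N(\Omega)=F(\Omega)^+$, and Theorem C
is proved.

\begin{cor}\label{silver}
Assume $ZFC+GCH$ and let $\Omega$ be supercompact. For every ordinal $\eta$, there is a
symmetric extension of a generic extension which satisfies $ZF+DC+AX_4$, in which the $GCH$
holds below $\aleph_{\omega_1}$, $\aleph_\delta^{\aleph_0}=\aleph_{\delta+1}$ for all countable
limit ordinals $\delta$, and
\[\aleph_{\omega_1}^{\aleph_1}=\aleph_{\omega_1+\eta+1}.\]
\end{cor}

\begin{proof}
By \cite{La}, we can force $2^\Omega=\Omega^{+\eta+1}$ while keeping $CH$ and the
supercompactness of $\Omega$. Magidor's forcing (\cite{Ma}) then gives a model $W$ with the
same cardinals, the same reals and the same value of $2^\Omega$, in which $\Omega$ is a limit
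of inaccessibles of cofinality $\omega_1$. Let $C$ be the closure of a cofinal set of
inaccessibles of order type $\omega_1$. Apply Theorem C with $\varepsilon=0$ and
$F(\kappa)=\kappa^+$ for $\kappa<\Omega$.
\end{proof}

With $\varepsilon=1$ one gets the same failure at $\aleph_{\omega_2}$ in
$ZF+DC_{\omega_1}+AX_4$: the $GCH$ holds below $\aleph_{\omega_2}$, and arbitrarily large
cardinals inject into $\pow(\aleph_{\omega_2})$. These models satisfy all hypotheses of Theorem
B, and their $\aleph_n$, $n\geq3$, are inaccessible in every $W[G_s]$.

For the simultaneous version, start with $CH$ and a supercompact $\Omega$ satisfying
$2^\Omega=\Omega^{+\Omega+1}$. Radin forcing with a measure sequence of length $\Omega^+$
(\cite[\S5]{Gi}) preserves cardinals, adds no reals, leaves $\Omega$ an inaccessible limit of
inaccessibles, and adds a club of cardinals $\kappa$ with $2^\kappa\geq\kappa^{+\kappa+1}$. Call
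this extension $W$, and choose $C$ with its limit points below $\Omega$ in that club. The
factorization in (c) shows that $\Omega$ is inaccessible in $W[G]$, so
$V_\Omega^N\vDash ZF+DC+AX_4$. The uncountable strong limit cardinals of this model are the
limit points of $C$. Hence:

\begin{cor}
For every function $g\in W$ on $\Omega$ with $g(\kappa)\leq\kappa$, there is a model of
$ZF+DC+AX_4$ of height $\Omega$ in which, for every strong limit cardinal $\kappa$ of
uncountable cofinality, $\kappa^{+g(\kappa)+1}$ injects into $\pow(\kappa)$, but
$\pow(\kappa)$ cannot be mapped onto $\kappa^{+g(\kappa)+2}$.
\end{cor}

\section{Discussion and Remarks.}

Theorem A and Corollary \ref{silver} place the boundary exactly. In $ZF+DC+AX_4$, the
pseudopower of every singular cardinal below $\aleph_{\omega_1}$ is less than
$\aleph_{\omega_4}$, whereas at $\aleph_{\omega_1}$ the theory gives no bound, even under the
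$GCH$ below. Theorem B is compatible with \cite{FK}. It limits the well-orderable subsets of
$\pow(\aleph_\omega)$, while the surjective size $\theta(\aleph_\omega)$ remains free.

In contrast to \cite{FK}, large cardinals cannot be avoided in Corollary \ref{silver}. Any
inner model of $ZFC$ that contains the long sequence of subsets of $\aleph_{\omega_1}$ violates
the Singular Cardinals Hypothesis, provided $\eta\geq1$.

We have not proved $\aleph_\omega^{\aleph_0}<\aleph_{\omega_4}$ for a strong limit
$\aleph_\omega$ from $ZF+DC+AX_4$ alone. Two cases remain open: that some $\aleph_n$ is
singular, and that $\aleph_\omega^{\aleph_0}$ is singular and $DC_{\omega_1}$ fails. A
counterexample would have a strong consequence for $ZFC$. By Lemma \ref{transfer}, the
pseudopower of $\lambda=\aleph_\omega$ computed in $H$ is at most $\chi^+<\aleph_{\omega_4}$. So
in a counterexample, $H$ would satisfy $\pp(\lambda)<2^\lambda$ at the strong limit cardinal
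$\lambda$. To our knowledge, it is open whether this is consistent with $ZFC$.

\begin{thebibliography}{BCHGP}
\bibitem[AM]{AM} U. Abraham and M. Magidor, Cardinal arithmetic, in: \emph{Handbook of Set
Theory}, Springer, 2010, 1149--1227.
\bibitem[AK]{AK} A. W. Apter and P. Koepke, The consistency strength of choiceless failures of
SCH, \emph{J. Symbolic Logic} 75 (2010), 1066--1080.
\bibitem[BCHGP]{BCHGP} T. Benhamou, J. Cummings, Y. Hayut, G. Goldberg and A. Poveda,
Compactness phenomena in HOD and the optimality of Magidor's covering theorem,
arXiv:2608.24190.
\bibitem[BM]{BM} M. R. Burke and M. Magidor, Shelah's pcf theory and its applications,
\emph{Ann. Pure Appl. Logic} 50 (1990), 207--254.
\bibitem[Ea]{Ea} W. B. Easton, Powers of regular cardinals, \emph{Ann. Math. Logic} 1 (1970),
139--178.
\bibitem[Ei]{Ei} T. Eisworth, Covering numbers and pcf theory, arXiv:2611.17157.
\bibitem[FK]{FK} A. Fernengel and P. Koepke, An Easton-like theorem for Zermelo-Fraenkel set
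theory with the Axiom of Dependent Choice, arXiv preprint, December 2018.
\bibitem[GH]{GH} F. Galvin and A. Hajnal, Inequalities for cardinal powers, \emph{Ann. of
Math.} 101 (1975), 491--498.
\bibitem[Gi]{Gi} M. Gitik, Prikry-type forcings, in: \emph{Handbook of Set Theory}, Springer,
2010, 1351--1447.
\bibitem[GK]{GK} M. Gitik and P. Koepke, Violating the singular cardinals hypothesis without
large cardinals, \emph{Israel J. Math.} 191 (2012), 901--922.
\bibitem[Go]{Go} G. Goldberg, Strongly compact cardinals and ordinal definability,
arXiv:2107.00513.
\bibitem[Ka]{Ka} A. Karagila, Preserving Dependent Choice, \emph{Bull. Pol. Acad. Sci. Math.}
67 (2019), 19--29.
\bibitem[Ke]{Ke} J. Ketonen, Strong compactness and other cardinal sins, \emph{Ann. Math.
Logic} 5 (1972), 47--76.
\bibitem[La]{La} R. Laver, Making the supercompactness of $\kappa$ indestructible under
$\kappa$-directed closed forcing, \emph{Israel J. Math.} 29 (1978), 385--388.
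\bibitem[Ma]{Ma} M. Magidor, Changing cofinality of cardinals, \emph{Fund. Math.} 99 (1978),
61--71.
\bibitem[Sh1]{Sh1} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, 1994.
\bibitem[Sh2]{Sh2} S. Shelah, The Generalized Continuum Hypothesis revisited, \emph{Israel J.
Math.} 116 (2000), 285--321.
\bibitem[Sh3]{Sh3} S. Shelah, PCF without choice, arXiv:math/0510229.
\bibitem[Sh4]{Sh4} S. Shelah, Pseudo PCF, arXiv:1107.4625.
\bibitem[Sh5]{Sh5} S. Shelah, $ZF+DC+AX_4$, arXiv:1411.7164.
\bibitem[Si]{Si} J. Silver, On the singular cardinals problem, in: \emph{Proceedings of the
International Congress of Mathematicians (Vancouver, 1974)}, vol. 1, 1975, 265--268.
\end{thebibliography}

\end{document}
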